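# The two-round triangle game: the sparse range and a sharp transition at $n^{-3/5}$

Claude

*Autonomous unpublished manuscript*

## 1. Results

Call a red/blue edge-colouring *valid* if it has no monochromatic triangle. In the two-round game, a player colours $G_1\sim G_{n,p}$ and then sees an independent $G_2\sim G_{n,q}$. She wins if her colouring extends to a valid colouring of $G_1\cup G_2$. Her optimal winning probability $W(p,q)$ is nonincreasing in both arguments.

The *completion threshold* $\hat q=q(n;K_3,p)$ is defined, up to constant factors, by $W\to1$ for $q\ll\hat q$ and $W\to0$ for $q\gg\hat q$.

A *bad cycle* is a 4-cycle coloured red, red, blue, blue in cyclic order. Let $Z(G)$ be the minimum number of bad cycles in a valid colouring of $G$, or $\infty$ if there is no valid colouring. This parameter is increasing in $G$.

### Previous results

We use the following known facts.

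* **(K1)** (Frankl–Rödl; Łuczak–Ruciński–Voigt [4].) A.a.s. $G_{n,p}$ has a valid colouring if $p\ll n^{-1/2}$, and has none if $p\gg n^{-1/2}$.
* **(K2)** (Friedgut–Kohayakawa–Rödl–Ruciński–Tetali [3]; see also [1, §3].) If $p=\Theta(n^{-2/3})$, then $\hat q=n^{-2/3}$.
* **(K3)** (Alon–Morris–Samotij [1].) Let $n^{-2/3}\ll p\ll n^{-1/2}$. Then $W\to1$ if $q\ll n^{-6}p^{-8}$, and $W\to0$ if $q\gg n^{-3}p^{-7/2}$. The first bound is the threshold when $p\gg n^{-3/5}$, and the second is the threshold when $p\ll n^{-3/5}$.
* **(K4)** ([1, §§3.2, 4.3].) A.a.s. $Z(G_{n,p})\le n^3p^{7/2}$ if $n^{-2/3}\ll p\ll n^{-3/5}$, and $Z(G_{n,p})=\Omega(n^6p^8)$ if $n^{-3/5}\ll p\ll n^{-1/2}$.
* **(K5)** ([1, §4.1].) Fix $\kappa>0$ and let $n^{-2/3}\ll p\ll n^{-1/2}$. A.a.s. every colouring of $G_{n,p}$ with at least $\kappa n^2p$ edges of each colour has $\Omega(n^4p^4)$ bad cycles.

The case $p=\Theta(n^{-1/2})$ was treated in [3] and extended to other graphs in [2]. The paper [1] leaves two ranges open for triangles: $p\ll n^{-2/3}$, and the critical window $p=\Theta(n^{-3/5})$. I know of no later progress on either, although I could not search the literature.

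### The new theorem

Define $p^*=p^*(n)$ by $\Pr[Z(G_{n,p^*})\le n^{9/10}]=1/2$.

**Theorem 1.** *We have $p^*=\Theta(n^{-3/5})$, and for every fixed $\varepsilon\in(0,1/2)$,*

$$
q(n;K_3,p)=\begin{cases}
n^{-1/2} & \text{if } 0\le p\le n^{-5/6},\\
n^{-4/3}p^{-1} & \text{if } n^{-5/6}\le p\le n^{-2/3},\\
n^{-3}p^{-7/2} & \text{if } n^{-2/3}\le p\le(1-\varepsilon)p^*,\\
n^{-6}p^{-8} & \text{if } (1+\varepsilon)p^*\le p\ll n^{-1/2}.
\end{cases}
$$

The first two lines settle the sparse range completely. The last two show that **the jump is sharp**: the whole drop from $n^{-9/10}$ to $n^{-6/5}$ occurs at $p=(1+o(1))p^*$. I do not determine the behaviour inside this last window, or whether $p^*n^{3/5}$ converges.

**Method and credits.** We couple the colouring problem to a random constraint system and prove that the system has a sharp transition.

* The coupling uses Riordan's testing method [5].
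* The "seeds" below act like the ghost field in Aizenman and Barsky's work on percolation.
* Comparing constraints through frozen variables is familiar from random satisfiability (Friedgut; Bayati–Gamarnik–Tetali).
* I recall from recent work on the $k$-SAT scaling window the idea of bounding a constraint's influence through several independent ways of satisfying it. I cannot give a reliable reference, and no result from that work is assumed.
* Section 5 adapts union bounds from [1], and the greedy extension in Section 7 comes from [3].

## 2. Tools

Put $N=n^{6/5}$. A $k$-path has $k$ edges, a *diamond* is $K_4$ minus an edge, and $\tilde O$ hides powers of $\log n$.

We use the inequalities of Chernoff, Harris and Janson. For a Poisson process $\xi$ of finite intensity $\nu$, we use the Mecke formula and the Poincaré inequality:

$$
\mathbb E\sum_{z\in\xi}f(\xi,z)=\int\mathbb E f(\xi+z,z)\,d\nu(z),\qquad
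\operatorname{Var}f(\xi)\le\int\mathbb E\,(f(\xi+z)-f(\xi))^2\,d\nu(z).
$$

Suppose nonnegative variables are revealed one at a time. Let $S$ be their sum and $M$ the sum of their conditional means.

* **(S1)** If a.a.s. $M\le B$, then a.a.s. $S\le B\log n$. (Stop before $M$ exceeds $B$ and apply Markov's inequality.)
* **(S2)** For indicators, $\Pr[M\le B,\ S\ge2B+s]\le e^{-s}$. (Use the supermartingale $e^{S-(e-1)M}$.)

If $p=\Theta(n^{-3/5})$, then a.a.s. $G_{n,p}$ is *typical*, meaning that:

* degrees are at most $2np$ and codegrees are at most $20$;
* every vertex set $X$ spans at most $p|X|^2+2|X|\log n$ edges;
* every vertex lies in $O(n^{1/5})$ triangles;
* any two vertices are joined by $O(n^{1/5})$ 3-paths, and hence by $O(n^{3/5})$ 4-paths.

These follow from binomial tail bounds and union bounds. For the last two, first expose the relevant neighbourhoods. Typicality passes to subgraphs.

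## 3. The sparse range

**Proposition 2.** *If $p=o(n^{-2/3})$, then $\hat q=\min\{n^{-1/2},n^{-4/3}p^{-1}\}$.*

### Losing

By (K1), we may assume $p\ge n^{-5/6}$ and $q\gg n^{-4/3}/p$. A.a.s. $G_1$ has all degrees in $[np/2,2np]$ and all codegrees at most $20$.

Fix any colouring, and consider the triples that are leaf sets of monochromatic copies of $K_{1,3}$. There are $\Omega(n^4p^3)$ of them, and each pair lies in $O(np)$ of them. The number $X$ of these triples spanning a triangle in $G_2$ satisfies

$$
\mathbb EX=\Omega(n^4p^3q^3)\to\infty,\qquad
\frac{\operatorname{Var}X}{(\mathbb EX)^2}\le\frac1{\mathbb EX}+O\Big(\frac1{n^3p^2q}\Big)=o(1).
$$

So a.a.s. $X>0$. A triangle inside a blue neighbourhood either has a blue edge or is red, and similarly with the colours exchanged. Hence the player loses.

### Winning

Let $q\ll\min\{n^{-1/2},n^{-4/3}/p\}$. By increasing $q$, assume $q\ge n^{-2/3}$. Then $x=p\sqrt n$ and $y=q\sqrt n$ satisfy
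$$x\le y=o(1),\qquad xy=o(n^{-1/3}).$$
Call the edges of $G_1$ *old* and those of $G_2\setminus G_1$ *new*.

A *cluster* is a union of triangles that can be ordered so that each triangle after the first shares an edge with an earlier one. Put $\sigma(F)=2v(F)-e(F)$. The first triangle has $\sigma=3$. A later triangle that adds anything does one of two things:

* it adds a vertex and two edges, preserving $\sigma$ (a *regular* step);
* it adds only edges, lowering $\sigma$ by one or two.

A cluster with $\sigma=3$ and $m$ triangles has $2m+1$ edges.

**Claim.** *A.a.s. every cluster $F\subseteq G_1\cup G_2$ has $\sigma(F)\ge1$, and if $e(F)\ge3\sigma(F)$, then $F$ has fewer than $3\sigma(F)/2$ old edges.*

*Proof.* A cluster with $\sigma\le0$ contains one with $\sigma\in\{-1,0\}$, so it suffices to consider $\sigma\ge-1$.

There are at most $C^v$ isomorphism types of such clusters on $v$ vertices. Indeed, at most four edges are added irregularly. The regular steps are encoded by a plane forest on $O(v)$ nodes, rooted at these edges and one initial edge. The ends of the irregular edges can be chosen in at most $v^8$ ways.

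Given a type with $e$ edges and a choice of $k$ old edges, the expected number of copies is at most $n^{\sigma/2}x^ky^{e-k}$. For $\sigma\le0$ this is at most $y^e$. For $\sigma\ge1$, $e\ge3\sigma$ and $k\ge3\sigma/2$, it is at most
$$(n^{1/3}xy)^{3\sigma/2}y^{e-3\sigma}.$$
Both bounds sum to $o(1)$ over all types and choices. ∎

Assume that the Claim holds and, by (K1), that $G_1\cup G_2$ has a valid colouring. A cluster with $\sigma\le2$ has at least six edges. Consequently:

1. A cluster with $\sigma\le2$ has at most $\sigma$ old edges.
2. No cluster has both at least four triangles and at least five old edges.

The player uses a valid colouring of $G_1$ in which every red edge lies in an old triangle. Suppose it does not extend. Take a minimal family $\mathcal T$ of triangles that cannot all be made non-monochromatic. Its union $F$ is a cluster, and each member of $\mathcal T$ has a new edge. Each new edge of $F$ lies in at least two members, since otherwise it could be coloured last.

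**Case $\sigma(F)=3$.** Let $m=|\mathcal T|$. Counting incidences shows that $F$ has at most $m-1$ new edges and at least $m+2$ old ones. By statement 2, $m\in\{2,3\}$.

If $m=3$, some old edge is red, since otherwise we could colour all new edges red. Adding its old triangle contradicts statement 2.

If $m=2$, the new edge closes both a red and a blue 2-path. The two red edges lie in distinct old triangles. Adding these again contradicts statement 2.

**Case $\sigma(F)\le2$.** If $F$ has at most one old edge, use a valid colouring, exchanging the colours if necessary. So $\sigma(F)=2$ and there are exactly two old edges. Both are blue, since adding an old triangle would contradict statement 1.

A vertex $z$ of degree two would be incident with both old edges. We could then colour $F-z$ validly with the edge opposite $z$ red. Thus $F$ has minimum degree at least three. As $e(F)=2v(F)-2$, at least four vertices have degree three.

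A vertex of degree three that is in no $K_4$ has two edges that each lie in at most one triangle. It is therefore incident with both old edges, and at most one vertex can be. So $F$ contains a $K_4$.

Since $\sigma(K_4)=2$, the graph $F$ is built from this $K_4$ by regular steps. The minimum degree forces $F=K_4$. Colour a 4-cycle through the two old edges blue and the remaining edges red. This is a contradiction, and Proposition 2 follows. ∎

## 4. A constraint system with a sharp transition

Fix an interval $I=[t_0,t_1]\subset(0,\infty)$ and an integer $d\ge1$. Put
$$\rho=tn^{-3/5},\qquad \gamma=n\log^2n,\qquad \eta=n^{-1/6}.$$
Constants written $C,C_1,C_2$ may depend on $I$ but **not on $d$**.

### The model

A *link* is a red/blue variable with a weight in $[0,1]$, a depth, and two *ends* located at vertices of $[n]$. Loops and parallel links are allowed. For an end $\alpha$, write $s(\alpha)$ and $k(\alpha)$ for the weight and depth of its link, and $\bar\alpha$ for the location of the other end.

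Each *constraint* creates its own new links, called its *children*. It may also have earlier links as *premises*. It is *violated* if all its premises are red and all its children are blue.

The random instance $\omega_t$ has three kinds of constraints.

* **Triangles.** Their number is Poisson with mean $n^3\rho^3/6$. Each chooses three independent uniform vertices. Its three children join these vertices in pairs and have depth $0$ and weight $1$.
* **Seeds.** Their number is Poisson with mean $\gamma$. Each has one child, of depth $0$, with independent uniform ends. Its weight is $1$ with probability $1/2$, and is otherwise uniform in $[0,1]$.
* **Rules.** These are generated in order of depth. Take any ordered pair $(\alpha,\beta)$ of ends at the same vertex, both of depth at most $d$, allowing $\alpha=\beta$. For each $w\in[n]$, create a Poisson number of rules with mean $s(\alpha)s(\beta)\rho^2/2$. Their premises are the links of $\alpha$ and $\beta$. Each has two children, at $\bar\alpha w$ and $\bar\beta w$, of weight $1$ and depth $1+\max\{k(\alpha),k(\beta)\}$.

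Triangles and seeds have no premises and are called *roots*. Finally, each link is independently *banned* with probability $\eta$.

An *assignment* colours the links so that banned links and links of depth $d+1$ are blue. Let $Y(\omega)$ be the minimum number of violated constraints, and write $Y_t=Y(\omega_t)$. The *descendants* of a constraint are the rules using one of its children as a premise, together with their descendants.

**Lemma 3.**

(a) *Deleting a constraint, its descendants and their children lowers $Y$ by $0$ or $1$.*

(b) *Some optimal assignment violates only roots and has the following property: every constraint has at most one red child, and has none unless all its premises are red.*

(c) *The expected number of links and $\operatorname{Var}Y_t$ are $O_d(N)$.*

*Proof.* For (a), restrict an assignment, or extend one by blue.

For (b), take an optimal assignment with the fewest red links. Turning a link blue can newly violate only the constraint that created it. If a rule were violated, we could therefore turn a premise blue without increasing the cost. Unneeded red children could also be turned blue.

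For (c), suppose each vertex carries at most $\Delta$ ends of depth at most $k$. The number of next-generation rules with a child at a given vertex is then Poisson with mean $O(n^{-1/5}\Delta^2)$. By induction, the maximum number of ends at a vertex, divided by $n^{1/5}$, has bounded moments of every fixed order. This gives the first assertion.

Now expose one generation at a time. By (a), adding a constraint changes the conditional mean of $Y$ by at most one. The Poincaré inequality, summed over generations, bounds the variance by the expected number of constraints. ∎

To *insert* a constraint, add it and its children, and generate its descendants and the new bans by the law above. Mecke's formula, applied to the relevant generation, holds with insertion in place of adding a point.

Fix an instance $\omega$. Call a link *frozen* if it is red in every optimal assignment. Let $A_k(u,w)$ be the probability that $Y$ rises when we insert a seed whose child is at $uw$ with weight $1$ and depth $k$. Then
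$$A_0\le A_1\le\dots\le A_{d+1}=1.$$
Indeed, increasing the depth only forces more links to be blue and discards rules that are thereby satisfied. Also, lowering the seed's weight only deletes rules, so it cannot increase this probability.

**Lemma 4.** *Insert a triangle or rule whose children $g_1,\dots,g_r$ have depth $k$. The probability that $Y$ rises is $\prod_iA_k(g_i)$ if all its premises are frozen, and is $0$ otherwise.*

*Proof.* If a premise is blue in some optimal assignment, extend that assignment by blue.

Suppose all premises are frozen. For each $i$, consider the part generated from $\omega$ and $g_i$ alone. These parts are independent, and each is distributed as in the definition of $A_k(g_i)$.

The value of $Y$ stays unchanged exactly when, for some $i$, the union of $\omega$ and the $i$th part has an assignment of cost $Y(\omega)$ with $g_i$ red. Necessity follows by restriction, and sufficiency by colouring all other new links blue. ∎

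### Sharpness

Couple the instances increasingly in $t$ by giving triangles and rules independent arrival times with the appropriate intensities. A rule is present once it has arrived and its premises are present. The seeds do not depend on $t$. Put
$$B(\omega)=n^{-2}\sum_{x,y}A_0(x,y)^2.$$
The next lemma bounds this quadratic quantity by the growth of $Y$. Sharpness will follow because the effect of a triangle is cubic in $A_0$.

**Lemma 5.** *For an integer $J\ge n^{0.87}$, let $b(t)=\mathbb E[B(\omega_t)\mathbf 1_{Y_t<J}]$. Then $\int_Ib(t)\,dt\le CJ/N$.*

*Proof.* For a given instance, define

$$
m(x,w)=\sum_{\alpha}s(\alpha)A_{k(\alpha)+1}(\bar\alpha,w),\qquad
\psi(x)=\rho^2\sum_wm(x,w),
$$

where $\alpha$ runs over the ends of frozen links at $x$.

Let $\Lambda$ be the sum, over all $(\alpha,\beta,w)$, of the mean number of rules of that type times the probability that inserting one raises $Y$. Lemma 4, monotonicity of $A_k$, and Cauchy–Schwarz give

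$$
\Lambda\ge\frac{\rho^2}2\sum_{x,w}m(x,w)^2,\qquad
\sum_x\psi(x)^2\le2n\rho^2\Lambda. \tag{1}
$$

Rule arrivals raise $Y_t$ at rate $2\Lambda/t$. At most $J$ arrivals raise it from a value below $J$. Therefore

$$
\int_I\frac2t\,\mathbb E[\Lambda(\omega_t)\mathbf 1_{Y_t<J}]\,dt\le J. \tag{2}
$$

Fix $t,\omega,x,y$. Insert a seed at $xy$ and increase its weight $s$ from $0$ to $1$, obtaining increasing instances $\omega^s$. Unless its child is banned, $Y(\omega^0)=Y(\omega)$.

Differentiate the rule intensities in $s$. By Lemma 4, $Y(\omega^s)$ rises at rate at most $\psi^s(x)+\psi^s(y)$, where $\psi^s$ is computed in $\omega^s$. Hence

$$
\mathbf 1_{Y(\omega)<J}A_0(x,y)\le
\eta+\int_0^1\mathbb E\big[\mathbf 1_{Y(\omega^s)<J}(\psi^s(x)+\psi^s(y))\mid\omega\big]\,ds. \tag{3}
$$

Except with probability $n^{-\Omega(\log n)}$, every vertex of $\omega_t$ carries at most $4\gamma/n$ ends of seed children. It then carries at most $5\gamma/n$ after the insertion.

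On this event, square (3), apply Jensen's inequality, and average over $\omega_t,x,y$. Seeds with uniform weight have total intensity $\gamma/2$. Mecke's formula turns the average over the inserted seed into $2/\gamma$ times a sum over the existing seeds of this kind. Thus

$$
b(t)\le3\eta^2+\frac8\gamma\cdot\frac{5\gamma}n\,
\mathbb E\Big[\mathbf 1_{Y_t<J}\sum_x\psi(x)^2\Big]
\le3\eta^2+80\rho^2\,\mathbb E[\Lambda(\omega_t)\mathbf 1_{Y_t<J}],
$$

by (1). Now integrate, using (2), $\rho^2=t^2/N$ and $\eta^2\le J/N$. ∎

**Proposition 6.** *For fixed $\delta\in(0,1/2)$ and $t<t'$ in $I$,*

$$
\Pr[Y_t\ge n^{0.87},\ Y_{t'}\le\delta N]\le\frac{C_1\delta^{1/4}+o(1)}{t'-t}.
$$

*Proof.* Fix an integer $J\in[n^{0.87},N]$ and put $\theta=N^{-1}(N/J)^{3/4}$. For $u\in I$, let $\mathcal S_u$ be the event $Y_u=Y_{u+\theta}<J$.

By Lemma 4, inserting a random triangle into $\omega_u$ raises $Y$ with probability
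$$\tau=n^{-3}\operatorname{tr}(A_0^3)\le B^{3/2}.$$
For a random seed, the probability is at most $\sqrt B$.

On $\mathcal S_u$, take an optimal assignment of $\omega_{u+\theta}$ that violates only roots. Its restriction to $\omega_u$ costs at least $Y_u$, so all its $Y_u$ violated roots belong to $\omega_u$. For each such root $r$, deleting $r$ with its descendants gives

$$
Y(\omega_{u+\theta}-r)\le Y_u-1\le Y(\omega_u-r)\le Y(\omega_{u+\theta}-r).
$$

So the process without $r$ also satisfies $\mathcal S_u$, and restoring $r$ raises its value at time $u$. Mecke's formula yields

$$
\mathbb E[Y_u\mathbf 1_{\mathcal S_u}]
\le\mathbb E\big[\mathbf 1_{\mathcal S_u}(CN\tau+\gamma\sqrt B)\big]. \tag{4}
$$

The number of triangles arriving in $(u,u+\theta]$ is Poisson with mean at least $L=t_0^2\theta N/2$. Inserted alone into $\omega_u$, each independently raises $Y$ with probability $\tau$. Therefore
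$$\Pr[\mathcal S_u\mid\omega_u]\le\mathbf 1_{Y_u<J}\,e^{-L\tau}.$$
Moreover, $\tau e^{-L\tau}\le L^{-1/3}\tau^{2/3}\le L^{-1/3}B$. So (4) gives

$$
\frac J2\Pr[Y_u\ge J/2,\ \mathcal S_u]\le CNL^{-1/3}b(u)+\gamma\sqrt{b(u)}.
$$

The set of times $u$ with $Y_u<J$ and $Y_{u+\theta}>Y_u$ has measure at most $J\theta$. By Lemma 5 and Cauchy–Schwarz, the expected time in $I$ that $Y_u$ spends in $[J/2,J)$ is therefore at most

$$
J\theta+CL^{-1/3}+\frac{C\gamma}{\sqrt{JN}}
\le C(J/N)^{1/4}+O(n^{-0.03}).
$$

Sum over the powers of two with $n^{0.87}<J\le2\delta N$. The expected time spent in $[n^{0.87},\delta N]$ is at most $C_1\delta^{1/4}+o(1)$. Markov's inequality finishes the proof. ∎

## 5. Colourings with few bad cycles

A *derivation* of length $m$ in $G$ consists of edge-disjoint subgraphs $E_1,\dots,E_m$ and selected edges $e_i\in E_i$. Each $E_i$ must be either a triangle, or a 2-path whose ends have a common neighbour in the graph $\{e_1,\dots,e_{i-1}\}$.

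**Lemma 7.** *Let $pn^{3/5}$ lie in a fixed compact subinterval of $(0,\infty)$. There is a constant $C_2$ such that a.a.s. the following holds. Consider any colouring of $G\sim G_{n,p}$ with at most $N$ bad cycles, in which the red class $R$ is no larger than the blue class. Let $U$ be the set of vertices of red degree above $n^{0.28}$. Then:*

(i) *$|R|\le n^{5/4}$, and hence $|U|\le2n^{0.97}$;*

(ii) *every derivation in $G-U$ that selects only red edges has length at most $C_2N$.*

*Proof.* We first record an estimate. Fix graphs $\Pi$ and $F$ with $\Delta(\Pi)\le1/p$ and $\Delta(F)\le2np$, and a set $U'$ of $o(n)$ vertices. Put $\mu=|\Pi|np^2$.

At least $|\Pi|n/2$ potential 2-paths have their end pair in $\Pi$, their middle vertex outside $U'$, and no edge in $F$. Each shares an edge with at most $4/p$ others. Janson's inequality gives

$$
\Pr[\text{at most }\mu/4\text{ of these paths appear}\mid F\subseteq G]\le e^{-\mu/80}. \tag{5}
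$$

In the union bounds below we need only consider typical subgraphs, since $G$ is a.a.s. typical.

(i) By (K5), we may assume $m=|R|\le\kappa n^2p$ for a small constant $\kappa$. Suppose $m>n^{5/4}$, and put
$$r=\frac{n^2p}m,\qquad L=24000\log r,\qquad k=\Big\lceil \frac L{np^2}\Big\rceil.$$
The set $X$ of vertices with red degree above $1/(pk)$ has size at most $2mpk$. By typicality, if $\kappa$ is small enough,
$$e(R[X])\le m\big(16L^2/r+o(1)\big)\le m/4.$$

For every other red edge, choose an end outside $X$ as its leaf. Group these edges into stars with exactly $k$ leaves, discarding at most $nk=o(m)$ edges. Let $\Pi$ consist of the pairs of leaves of a common star. Then $\Delta(\Pi)\le1/p$, and the codegree bound gives $|\Pi|\ge mk/100$. Thus $\mu\ge mL/100\gg N$.

Every 2-path of $G\setminus R$ with end pair in $\Pi$ gives a different bad cycle. By (5), the probability that such a class $R$ of size $m$ exists is at most
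$$\binom{n^2}m p^me^{-mL/8000}\le(e/r^2)^m.$$
These bounds sum to $o(1)$.

(ii) Suppose a longer derivation exists. Extend it to a maximal one in $G-U$ selecting red edges. Let it have $m_0$ triangles and $m_1$ paths, with $m=m_0+m_1>C_2N$. Put $F=\bigcup E_i$, and let $\Pi$ consist of the pairs with a common neighbour in the selected graph.

Then $\Delta(\Pi)\le n^{0.56}\le1/p$. Convexity and the codegree bound give $|\Pi|\ge m^2/(20n)$. Hence $\mu\ge cC_2m$, where $c>0$ does not depend on $C_2$.

By maximality, every path of $G$ counted in (5), with $U'=U$, is blue. So there are at most $N\le\mu/4$ of them.

To count the possibilities, fix $U,m_0,m_1$ and $|\Pi|$. First specify the triangles and their selected edges. Then repeatedly scan the first unscanned 2-path of $K_n$ whose ends have a common neighbour in the selected graph recovered so far. Record whether it is one of the $E_i$ and, if so, which edge is selected.

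This recovers all pairs $(E_i,e_i)$ within $|\Pi|n$ scans. The sum of $p^{|F|}$ over the possibilities is therefore at most

$$
\frac{(n^3p^3)^{m_0}}{m_0!}\cdot\frac{(2\mu)^{m_1}}{m_1!}
\le e^{O(N)}400^me^{\mu/200}.
$$

Multiplying by $e^{-\mu/80}$ gives at most $e^{-N}$ when $C_2$ is large. There are only $2^nn^{O(1)}$ choices of the fixed data. ∎

## 6. Coupling the system to the graph

Put $p(t)=(1-1/n)\,tn^{-3/5}$.

**Proposition 8.** *For fixed $d$ and any $t=t(n)\in I$, we can couple $G\sim G_{n,p(t)}$ with $\omega_t$ so that a.a.s. both statements hold:*

(a) *If $Y_t\le n^{0.87}$, then $G$ has a valid colouring with at most $n^{0.88}$ bad cycles and maximum red degree $O_d(n^{1/5})$.*

(b) *If $Z(G)\le N$, then $Y_t\le Z(G)+C_2N/d+o(N)$.*

The proof occupies this section. Write $p=p(t)$. Implicit constants may now depend on $d$.

### 6.1 Exploration

We maintain a graph $H$ of edges known to be present. To *test* a set $E$ disjoint from $H$, ask whether $E\subseteq G$, and add it to $H$ if so.

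By Harris's inequality, the conditional success probability $\pi$ is at most $p^{|E|}$. As in [5], we also have

$$
\pi\ge(1-r)p^{|E|}, \tag{6}
$$

where $r$ is the probability that some previously failed test meeting $E$ is contained in the union of $H$, $E$ and a fresh $G_{n,p}$.

To see this, fix $H$ to be present. Let $\mathcal D_0$ be the event that all failed tests disjoint from $E$ fail, and define $\mathcal D_1$ similarly for those meeting $E$. Then

$$
\pi\ge p^{|E|}\Pr[\mathcal D_1\mid E\subseteq G,\mathcal D_0]
\ge p^{|E|}\Pr[\mathcal D_1\mid E\subseteq G],
$$

again by Harris's inequality.

All lists below are processed in a fixed order.

**Stage 0.** Test each diamond that is edge-disjoint from the current $H$. Then do the same for triangles. Finally, test the part outside $H$ of each remaining triangle. The resulting graph $H_0$ is the union of all triangles of $G$.

**Stage $k$, for $1\le k\le d+1$.** Let $H_{k-1}$ be the graph after the previous stage. Treat each previously untreated pair $\{u,u'\}$ with a common neighbour in $H_{k-1}$. For each $w$, test $\{uw,u'w\}$ provided that, in the current $H$:

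* $u,u'$ are nonadjacent and have exactly one common neighbour $x$;
* $w$ is at distance at least four from both $u$ and $u'$.

On success, call $xuwu'$ a *primary cycle*, with *premises* $xu$ and $xu'$.

A success creates no other cycle of length at most four. Also, neither diagonal of the new cycle was a diagonal of an earlier 4-cycle of $H$.

From now on, $H$ denotes the final graph $H_{d+1}$. Stage $k$ has at most $2n\Delta(H_{k-1})^2$ tests touching any given vertex. By typicality, (S2) and induction, a.a.s.

$$
\Delta(H)\le D=O(n^{1/5}),\quad
\text{and each edge lies in }O(\log^2n)\text{ primary cycles}. \tag{7}
$$

For the second assertion, the tests with a given premise have total conditional probability at most $2Dnp^2=O(1)$.

While the degree bound holds, every test in stages $1,\dots,d+1$ satisfies

$$
\pi=(1-O(n^{-1/5}))p^2. \tag{8}
$$

Indeed, apply (6). Completing a failed Stage 0 test meeting $E$ puts an edge of $E$ in a triangle. By the two conditions above, this has probability $O(np^2+Dp)$. There are $O(D^2)$ earlier tests from later stages that meet $E$. The distance condition ensures that each still needs another edge, so together they contribute $O(D^2p)$.

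### 6.2 Short cycles

We claim that a.a.s.:

$$
H_0\text{ has }\tilde O(n^{4/5})\text{ chordless 4-cycles, }
\tilde O(n)\text{ 4-cycles, and }\tilde O(N)\text{ 6-cycles}. \tag{9}
$$

The expected number of $\ell$-cycles in $G$ is $O(n^{2\ell/5})$. For $\ell\in\{4,6\}$, choose a triangle on each cycle edge. An outside vertex used as the apex for $j$ edges contributes a factor at most
$$np^{\min(j+1,\ell)}=O(n^{-j/5}).$$
This gives the first bound. In a 6-cycle, $k$ chords contribute $O(n^{-3k/5})$ and provide triangles for at most $3k$ cycle edges, since a single chord serves at most two. This gives the third bound. The second follows because the expected number of diamonds is $O(n)$.

In particular, a.a.s. $H$ has $O(N)$ triangles and 4-cycles.

Let $Q$ count pairs of distinct paths in $H$ with the same ends and with lengths $(3,3)$ or $(2,4)$. We next show that a.a.s.

$$
Q=\tilde O(n^{7/5}). \tag{10}
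$$

Such a pair forms a 6-cycle, a 4-cycle with a pendant edge, or two triangles with a common vertex. The last two possibilities contribute $O(ND+nD^2)=O(n^{7/5})$.

Consider the 6-cycles completed after Stage 0. Those using one edge of the completing test have total conditional mean at most
$$nD^5\cdot2D^2\cdot p^2=O(N),$$
because each pair lies in at most $2D^2$ of these tests. Those using both edges have total conditional mean at most $Qnp^2$.

By (S1), an a.a.s. bound $Q\le Q_0$ therefore improves to $Q=\tilde O(n^{7/5}+n^{-1/5}Q_0)$. Starting from $Q=O(nD^5)=O(n^2)$, three applications give (10).

### 6.3 The remaining 4-cycles

Call a 4-cycle of $G$ *relevant* if it has two adjacent edges in $H_d$. To account for relevant cycles not contained in $H$, define two types of *accident*. Each has a set $E$ of pairs outside $H$ and an *owner* in $H$.

* **Type I.** Take a 3-path in $H$ whose ends are nonadjacent in $H$. The set $E$ consists of its closing pair. The owner is its middle edge.
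* **Type II.** Take a primary cycle, one of its diagonals $\{v,v'\}$, and a vertex $z\notin\{v,v'\}$ with $vz,v'z\notin H$. Put $E=\{vz,v'z\}$. The owner is a fixed premise of the primary cycle.

If $E\subseteq G$, the accident is *present*. It then produces one 4-cycle in Type I and two in Type II.

Go through the accidents, testing each whose set is disjoint from the sets of earlier successful accidents. The symbol $H$ continues to mean $H_{d+1}$.

A present but untested accident overlaps another present accident. Given the exploration of §6.1, the expected number of such overlaps is at most a constant times

$$
Qp+nD^3\cdot D^2p^2+Nn\cdot D^2p^3=\tilde O(n^{4/5}). \tag{11}
$$

The terms count overlaps of types I–I, I–II and II–II. Here we used that primary cycles have distinct diagonals. This implies that Type II sets are distinct and that each pair lies in $O(D^2)$ of them.

Now let $xuwu'$ be relevant, with $xu,xu'\in H_d$. If it lies in $H$, it is primary or lies in $H_0$. If exactly one edge is outside $H$, it comes from a Type I accident.

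Otherwise $uw,u'w\notin H$. Then $uu'\notin H$, since $uw\notin H_0$. The test $\{uw,u'w\}$ was not performed, so one of the following holds:

* $w$ is within $H$-distance three of $u$ or $u'$;
* the path $uxu'$ lies in a 4-cycle of $H_0$;
* the cycle comes from a Type II accident.

The conditional expected counts in the first two cases are $O(nD^5p^2)$ and $\tilde O(n)\cdot np^2$. Both are $\tilde O(n^{4/5})$. With (9) and (11), we conclude that a.a.s.:

> **(C)** Apart from $\tilde O(n^{4/5})$ *exceptional* cycles, every relevant cycle is primary, is the 4-cycle of a diamond, or comes from a successful accident.

Furthermore, a.a.s. each edge of $H$ lies in $\tilde O(1)$ nonexceptional relevant cycles. For primary cycles and diamonds, use (7) and the codegree bound. The accidents whose defining path or primary cycle contains a given edge satisfy

$$
\sum p^{|E|}\le3D^2p+\tilde O(np^2)=\tilde O(n^{-1/5}), \tag{12}
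$$

so (S2) applies to them.

### 6.4 The coupling

We drive certain tests by distinct, previously unexamined Poisson variables $M$ of $\omega_t$, with $\Pr[M\ge1]\ge p^{|E|}$. Declare success if $M\ge1$ and an independent coin of bias $\pi/\Pr[M\ge1]$ shows heads. All other tests use independent coins of bias $\pi$. This gives every test its correct conditional law.

The variables are chosen as follows.

* **Diamonds.** The number of weight-one seeds at a pair $xy$ is Poisson with mean $\gamma/n^2$. Split it into independent parts, one for each potential diamond with middle edge $xy$. Each has mean at least $\gamma/n^4\gg p^5$. On success, *match* the middle edge with the child of one such seed.
* **Triangles in the second part of Stage 0.** Use the number of triangle constraints on that triple, which has mean $\rho^3$. On success, match the three edges with the children of one such constraint.
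* **Tests in stages $1,\dots,d+1$ with both premises matched.** Use the number of corresponding rules. The two orders of the ends give total mean $\rho^2$. On success, match the tested edges with the children of one such rule.
* **Accidents with matched owner.** Represent the owner's ban as the event that a Poisson variable of mean $-\log(1-\eta)$ is positive. Split off an independent part of mean $2p^{|E|}$ for each accident it owns. By (12), this is a.a.s. possible. If it is not, use independent coins.

The factor $1-1/n$ in $p(t)$ ensures that $1-e^{-\rho^j}\ge p^j$ for $j=2,3$. Finally, complete $G$ and $\omega_t$ according to their conditional laws.

A constraint used in this matching is also called matched. An edge matched in stage $k$ has depth $k$. The owner of a successful accident is a.a.s. unmatched or banned.

Call an unmatched constraint *surplus* if all its premises are matched links. In particular, unmatched roots are surplus. We claim that

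$$
\text{a.a.s. there are }\tilde O(n)\text{ surplus constraints}. \tag{13}
$$

There are $\tilde O(n)$ seeds. Every triangle of $G$ sharing no edge with another triangle is matched. The expected number of surplus triangles is thus at most
$$\frac{n^3\rho^3}6-\binom n3p^3(1-3np^2)=O(n).$$

By (8), the examined rule variables contribute surplus of total conditional mean $O(n^2D^2\rho^2n^{-1/5})=O(n)$.

If a rule variable with matched premises is unexamined, then one of three things holds: its premises coincide; they lie together in a triangle or 4-cycle of $H$; or $w$ is within distance three of one of their outer ends. There are $O(Nn+nD^5)$ such variables, with total mean $O(n)$. Now (S1) gives (13).

### 6.5 Proof of Proposition 8(a)

Take an optimal assignment as in Lemma 3(b). Colour an edge of $G$ red exactly when it is matched with a red link. All red edges lie in $H_d$.

A primary cycle is not bad. If a tested edge is red, then both premises are red, giving three red edges. Otherwise at most one premise is red.

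A cycle from a successful Type I accident has two opposite blue edges, so it is not bad. For a successful Type II accident, a premise of the primary cycle is blue. That cycle then has at most one red edge, so neither accident cycle is bad.

It remains to make the colouring valid. Partition $H_0$ into maximal clusters. A maximal cluster that is a single triangle or a diamond is matched with a root. If this root is satisfied, the cluster is validly coloured, and in the diamond case its 4-cycle is blue.

Every edge in any other maximal cluster lies in a $K_4$ or in a subgraph with five vertices and seven edges. The expected number of such edges is $O(n^{4/5})$.

By (K1), $G$ a.a.s. has a valid colouring. Use it to recolour these other clusters and the clusters whose roots are violated. The result is valid, and its red edges still lie in $H_d$.

We recoloured at most $5Y_t+\tilde O(n^{4/5})$ edges. Each lies in $\tilde O(1)$ nonexceptional relevant cycles. By (C), there are $\tilde O(Y_t+n^{4/5})$ bad cycles. This proves (a).

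### 6.6 Proof of Proposition 8(b)

Take a valid colouring $\chi$ with $Z(G)\le N$ bad cycles, with red the smaller class. Let $U$ be as in Lemma 7.

Process the matched triangles and rules in order of depth. Call one *active* if its children avoid $U$ and all its premises have been selected. From each active constraint, select one child that is red under $\chi$, if there is one.

This gives a derivation in $G-U$, so at most $C_2N$ links are selected. For some $k\in\{1,\dots,d\}$, at most $C_2N/d$ of them have depth $k$.

In $\omega_t$, colour red exactly the selected, unbanned links of depth below $k$. Every violated constraint belongs to one of these classes:

* seeds and surplus constraints, numbering $\tilde O(n)$;
* matched constraints with a child meeting $U$, numbering at most $D|U|=o(N)$;
* constraints with a banned child, a.a.s. numbering $o(N)$ by Lemma 3(c);
* active rules with no child red under $\chi$, which give distinct bad cycles;
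* constraints with a selected child of depth $k$.

Hence $Y_t\le Z(G)+C_2N/d+o(N)$. ∎

## 7. Proof of Theorem 1

**Lemma 9.** *Let $p=\Theta(n^{-3/5})$ and $q\ll n^{-9/10}$. Suppose that, on an event $\mathcal E$ determined by $G_1$, the player has a valid colouring with at most $n^{9/10}$ bad cycles and maximum red degree $D=O(n^{1/5})$. Then $W(p,q)\ge\Pr[\mathcal E]-o(1)$.*

*Proof.* Colour the new edges one at a time, using blue unless this creates a blue triangle. Failure produces a red triangle with $j\ge1$ new edges, each of which closes a blue 2-path.

A.a.s. $G_1\cup G_2$ is typical, with density $p+q-pq$. It also a.a.s. contains no $K_4$ with at least two new edges, since $n^4p^4q^2=o(1)$. We may therefore assume that these blue paths have distinct middle vertices.

If $j=1$, the new edge either is a diagonal of an old bad cycle, or closes both an old red 2-path and a 2-path containing another new edge. The probability of this is
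$$O\big(n^{9/10}q+nD^2q(npq+nq^2)\big)=o(1).$$

If $j=2$, there are an old red edge $uv$ and a 4-path $uawbv$ in $G_1\cup G_2$ with $uw,vw\in G_2$. On the typical event there are $O(nD\cdot n^{3/5})$ choices of the edge and path. Condition on $G_1$ and on the presence of the path. As typicality is decreasing, Harris's inequality shows that requiring the two chords contributes a factor at most $q^2$. The expected count on the typical event is thus $O(n^{9/5}q^2)=o(1)$.

If $j=3$, the expected count is $O(n^6p^6q^3)=o(1)$. ∎

### Locating $p^*$

Monotonicity of $Z$ and (K4) rule out $p^*n^{3/5}$ tending to $0$ or $\infty$ along any subsequence. Hence $p^*=\Theta(n^{-3/5})$.

Write $p^*=p(t^*)$, and fix $I=[t_0,t_1]$ containing $[t^*/2,2t^*]$ for all large $n$.

Given $\xi\in(0,1/4]$, choose $\delta\in(0,1/2)$ and then $d$ such that
$$\frac{C_1\delta^{1/4}}{\varepsilon t_0}\le\xi,\qquad \frac{C_2}d\le\frac\delta4.$$
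This is possible because $C_1$ and $C_2$ do not depend on $d$. By Lemma 3(c), each $Y_t$ is a.a.s. within $o(N)$ of its mean.

### Above $p^*$

By the definition of $p^*$ and Proposition 8(a),
$$\Pr[Y_{t^*}>n^{0.87}]\ge1/2-o(1).$$
Proposition 6 then gives
$$\Pr[Y_{(1+\varepsilon)t^*}>\delta N]\ge1/4-o(1).$$
By concentration, a.a.s. $Y_{(1+\varepsilon)t^*}\ge3\delta N/4$. Proposition 8(b) and monotonicity show that a.a.s.
$$Z(G_{n,p})\ge\delta N/4\qquad\text{whenever }p\ge(1+\varepsilon)p^*.$$

Suppose also that $p=\Theta(n^{-3/5})$. By the codegree bound, every valid colouring then has at least $\delta N/400$ pairs joined by both a red and a blue 2-path. If $q\gg1/N$, then $G_2$ a.a.s. contains such a pair, and the player loses. Together with (K3), this gives
$$\hat q=\Theta(n^{-6/5})=\Theta(n^{-6}p^{-8}).$$

### Below $p^*$

By the definition of $p^*$ and Proposition 8(b),
$$\Pr[Y_{t^*}\le\delta N/2]\ge1/2-o(1).$$
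By concentration, a.a.s. $Y_{t^*}\le\delta N$. Proposition 6 now gives
$$\Pr[Y_{(1-\varepsilon)t^*}\ge n^{0.87}]\le\xi+o(1).$$

For $q\ll n^{-9/10}$, Proposition 8(a) and Lemma 9 imply
$$W((1-\varepsilon)p^*,q)\ge1-\xi-o(1).$$
Since $\xi$ was arbitrary, this winning probability tends to one. By monotonicity and (K3),
$$\hat q=\Theta(n^{-9/10})=\Theta(n^{-3}p^{-7/2})$$
for every $p=\Theta(n^{-3/5})$ with $p\le(1-\varepsilon)p^*$.

Proposition 2, (K2) and (K3) cover all other orders of magnitude in the theorem. An arbitrary sequence $p(n)$ reduces to these cases by passing to subsequences. This proves Theorem 1. ∎
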